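\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The second moment of primitive $L$-functions]{A short proof of the uniform asymptotic formula for the second moment of primitive $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{primitive forms, L-functions, maximum principle}
\subjclass[2010]{Primary: 11F12}

\begin{abstract}
We give a short proof of the asymptotic formula of Balkanova and Frolenkov for the twisted second moment of automorphic $L$-functions of prime power level. Uniformity in level, weight, shift and twist is preserved, and one argument covers all cases, including weight $2$ and level $p^2$.
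\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The error term in a twisted second moment determines how long a mollifier can be, and hence how many $L$-values can be shown not to vanish. For primitive forms of weight $2k\geq 2$ and level $N=p^{\nu}$, Balkanova and Frolenkov \cite{BF} obtained an error term that is uniform in every parameter, and applied it to non-vanishing in \cite{BF3}. The purpose of this paper is to prove their theorem in a simpler way.

We write $\gamma$ for Euler's constant, $\phi$ and $\mu$ for the functions of Euler and M\"obius, and $\psi=\Gamma'/\Gamma$. The symbol $\id_{A}$ equals $1$ if $A$ holds and $0$ otherwise. Put
\begin{equation*}
\tau_v(n)=\sum_{n_1n_2=n}\left(\frac{n_1}{n_2}\right)^v,\qquad
\phi_\nu(N)=1-\alpha,\qquad
\alpha=\begin{cases}p^{-1}&\nu\geq3,\\ (p-p^{-1})^{-1}&\nu=2.\end{cases}
\end{equation*}
The moment $M_2(l,0,it)$ is defined in \eqref{def:moment}. Its main term is
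\begin{multline}\label{eq:MT}
MT(l)=\frac{\phi(N)\phi_\nu(N)}{N}\frac{\tau_{it}(l)}{\sqrt l}\times\\ \times
\left(\log\frac{N}{4\pi^2l}+2\gamma+\frac{2\log p}{p-1}+\psi(k+it)+\psi(k-it)\right).
\end{multline}

\begin{thm}[theorem 1.1 of \cite{BF}]\label{thm:main}
Let $k,l\geq1$ be integers, $t\in\R$, $T=3+|t|$ and $N=p^\nu$, where $p$ is prime and $\nu\geq2$. The moment $M_2(l,0,it)$ vanishes when $p\mid l$. When $p\nmid l$, for every $\epsilon>0$
\begin{multline*}
M_2(l,0,it)=MT(l)+\\
+O_\epsilon\left(V_N(l)+\frac1pV_{N/p}(l)+\frac1{p^2}V_{N/p^2}(l)
+\frac{(lTkp)^\epsilon}{p^2\sqrt l}\id_{N=p^2}\right),
\end{multline*}
where
\begin{equation}\label{eq:V}
V_M(l)=\begin{cases}
(lkT^2)^\epsilon\dfrac{l^{1/2}(k+T)}{M}& l\geq M/(1+T^2),\\[8pt]
\left(\dfrac{lT^2}{4(M-l)}\right)^k\dfrac{M^\epsilon}{l^{1/2}T}& l<M/(1+T^2).
\end{cases}
\end{equation}
\end{thm}

In the statement in \cite{BF}, the quantity $V_M(l)$ is specified through the majorant \eqref{eq:V}, which we take as its definition. The main term there agrees with \eqref{eq:MT}, because $l^{it}\sum_{d|l}d^{-2it}=\tau_{it}(l)$ and, by M\"obius inversion,
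\begin{equation*}
l^{it}\sum_{d|l}\sum_{r|d}\mu(d/r)\tau_{it}(r)r^{-it}\log r=\tau_{it}(l)\log l.
\end{equation*}

We deduce theorem \ref{thm:main} from the following estimate, in which the factor $k+T$ is replaced by $T$.

\begin{thm}\label{thm:strong}
In the notation of theorem \ref{thm:main}, let $p\nmid l$ and $N_0=N/p^2$. Then
\begin{equation*}
M_2(l,0,it)-MT(l)\ll_\epsilon (NklT)^\epsilon\,\frac{l^{1/2}T}{N}\,Y^{k-1},
\end{equation*}
where
\begin{equation*}
Y=\begin{cases}1& l\geq N_0/(1+T^2),\\[2pt] \dfrac{2lT^2}{9(N_0-l)}& l<N_0/(1+T^2).\end{cases}
\end{equation*}
\end{thm}

Theorem \ref{thm:main} was preceded by results at $t=0$ due to Bui \cite{Bui}, for prime level and weight $2$, and to Rouymi \cite{R2}, for $\nu\geq3$. The proof in \cite{BF} extends the method of Bykovskii and Frolenkov \cite{ByF}. An exact formula for the shifted moment $M_2(l,u,it)$ is continued to the point $u=0$, where its terms are estimated. This calls for uniform bounds on hypergeometric functions and for a study of a conditionally convergent integral of two Bessel functions. Level $p^2$ needs three further computations. In weight $2$ the series do not converge absolutely, and \cite{BF} refers to the analytic continuation in the weight carried out in \cite{ByF}.

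Our proof differs in three respects.

First, we never continue the series to $u=0$. After multiplication by the Gamma factors, the error term is an even holomorphic function of $u$. By the maximum principle it suffices to bound it on a line $\Re u=\epsilon$. There the relevant Mellin--Barnes integrals converge absolutely, and Stirling's formula is enough to estimate them.

Second, weight $2$ differs from higher weights by a single residue for each modulus. We control it by a convexity bound.

Finally, for level $p^2$ we remove the condition $p\nmid n$ by an Euler factor. This changes only the coefficients and the polar part of one Dirichlet series, so no separate argument is required.

Several ingredients are borrowed. The passage from the trace formula to the Estermann function, and the extraction of a second main term from the dual term $n=l$, follow the proof of Kuznetsov's formula for level one in \cite[theorem 4.2]{BF2}. (For a different proof of that formula see \cite{Wei}.) The Mellin--Barnes setup and lemma \ref{lem:B} are as in \cite{ByF}. Bettin \cite{Bet} combined a Mellin--Barnes integral with a convexity bound to evaluate the first moment in weight $2$. The Euler factor identity \eqref{eq:euler} is standard and was used for this family in \cite{Bal}.

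Sections \ref{sec:prelim} and \ref{sec:forms} collect the known results that we quote. Section \ref{sec:gamma} treats integrals of Gamma factors, and section \ref{sec:series} studies the Dirichlet series attached to one modulus. In section \ref{sec:moment} we obtain an exact formula for the error term to the right of the critical line. The last section estimates it and completes the proofs.

\section{Preliminary information}\label{sec:prelim}

Throughout, $v=it$ and $p\nmid l$, unless stated otherwise. In proving theorem \ref{thm:strong} we assume that $t\neq0$. The case $t=0$ follows by continuity, since the bounds are uniform in $t$ and the condition $l<N_0/(1+T^2)$ is open.

Fix $0<\delta<1/20$. We write $\eta=\Re u$ and
\begin{equation*}
\mathcal S=\{u:\ 7\delta\leq\eta\leq 9/10\}.
\end{equation*}
Constants implied by $\ll$ depend only on $\delta$ or $\epsilon$. Bounds of the form $O(|s|^{-a})$ serve only to move contours and may depend on all parameters. The symbol $\int_{(\sigma)}$ denotes integration upwards along the line with real part $\sigma$. We set $\tau=\tau_0$, $\tau_v(-n)=\tau_v(n)$, and $\tau_v(x)=0$ for $x\notin\Z$.

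Let $e(x)=\exp(2\pi ix)$. The Kloosterman and Ramanujan sums
\begin{equation*}
Kl(m,n;c)=\sum_{\substack{x \bmod c\\ (x,c)=1}}e\left(\frac{mx+n\overline x}{c}\right),\qquad
r_c(h)=Kl(h,0;c)
\end{equation*}
satisfy
\begin{gather}
|Kl(m,n;c)|\leq\tau(c)(m,n,c)^{1/2}c^{1/2},\label{eq:weil}\\
r_c(h)=\sum_{d|(c,h)}d\mu(c/d),\qquad |r_c(h)|\leq(c,h).\label{eq:ram}
\end{gather}
See \cite[corollary 11.12 and section 3.2]{IK}. The first part of the next lemma is \cite[lemma A.12]{Royer}.

\begin{lem}\label{lem:kl}
Let $n\in\Z$. If $p^2\mid c$, then $Kl(l,pn;c)=0$. If $c=pq$ with $p\nmid q$, and $p\overline p\equiv1\pmod q$, then
\begin{equation*}
Kl(l,pn;c)=-Kl(l\overline p,n;q),\qquad Kl(l,p^2n;c)=-Kl(l,n;q).
\end{equation*}
\end{lem}
\begin{proof}
If $p^2\mid c$, the map $x\mapsto x+c/p$ permutes the reduced residues modulo $c$ and does not change $p\overline x$ modulo $c$. It therefore multiplies the sum by $e(l/p)\neq1$, so the sum is zero. The other two formulas follow from
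\begin{equation*}
Kl(m,n;pq)=Kl(m\overline q,n\overline q;p)Kl(m\overline p,n\overline p;q)
\end{equation*}
and $r_p(l\overline q)=-1$.
\end{proof}

Define
\begin{gather*}
g_k(z)=\frac{\Gamma(k-z)}{\Gamma(k+z)},\\
\Gamma_+(s)=\Gamma(s+v)\Gamma(s-v)\cos\pi s,\qquad
\Gamma_-(s)=\Gamma(s+v)\Gamma(s-v)\cos\pi v.
\end{gather*}
For $x>0$ and $1/2<\sigma<k$ there is an absolutely convergent representation \cite[10.9.22]{HMF}
\begin{equation}\label{eq:MB}
J_{2k-1}(2x)=\frac1{2\pi i}\int_{(\sigma)}g_k(z)x^{2z-1}dz.
\end{equation}

The Estermann function is $D(s,x)=\sum_{n\geq1}\tau_v(n)e(nx)n^{-s}$ for $\Re s>1$.

\begin{lem}[lemma 3.7 of \cite{Mot}]\label{lem:est}
Let $(a,c)=1$. The function $D(s,a/c)$ continues meromorphically to the plane, with polynomial growth in vertical strips. Its only singularities are simple poles at $s=1\pm v$, with residues $c^{-1\mp2v}\zeta(1\pm2v)$. Moreover,
\begin{equation*}
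\pi\left(\frac{2\pi}{c}\right)^{2s-1}D\left(1-s,\frac ac\right)
=\Gamma_+(s)D\left(s,-\frac{\overline a}c\right)+\Gamma_-(s)D\left(s,\frac{\overline a}c\right).
\end{equation*}
\end{lem}

In particular, $D(s,a/c)-c^{1-2s}\zeta(s+v)\zeta(s-v)$ is entire.

\section{Primitive forms and the trace formula}\label{sec:forms}

Let $H^*_{2k}(N)$ be the set of primitive forms of weight $2k$ for $\Gamma_0(N)$, written as
\begin{equation*}
f(z)=\sum_{n\geq1}\lambda_f(n)n^{k-1/2}e(nz),\qquad\lambda_f(1)=1.
\end{equation*}
Let $L_f(s)=\sum_{n\geq1}\lambda_f(n)n^{-s}$. In the harmonic sum $\sum^h$ the form $f$ carries the weight
\begin{equation*}
\frac{\Gamma(2k-1)}{(4\pi)^{2k-1}}\left(\int_{\Gamma_0(N)\backslash\mathbb H}|f(z)|^2y^{2k-2}dxdy\right)^{-1}.
\end{equation*}
The twisted second moment is
\begin{equation}\label{def:moment}
M_2(l,u,v)=\sum_{f\in H^*_{2k}(N)}^h\lambda_f(l)L_f(1/2+u+v)L_f(1/2+u-v).
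\end{equation}

We use three standard facts, for which see \cite[chapter 14]{IK}. Since $p^2\mid N$, one has $\lambda_f(n)=0$ whenever $p\mid n$. This already settles the case $p\mid l$ of theorem \ref{thm:main}. Next, the Hecke relations give, for $\eta>1/2$,
\begin{equation}\label{eq:hecke}
L_f(1/2+u+v)L_f(1/2+u-v)=\zeta_p(1+2u)\sum_{p\nmid n}\frac{\tau_v(n)\lambda_f(n)}{n^{1/2+u}},
\end{equation}
where $\zeta_p(s)=(1-p^{-s})\zeta(s)$. Lastly, the function
\begin{equation*}
\Lambda_f(s)=(\sqrt N/2\pi)^s\,\Gamma(s+k-1/2)L_f(s)
\end{equation*}
is entire, is bounded in vertical strips, and satisfies $\Lambda_f(s)=\pm\Lambda_f(1-s)$. Put
\begin{equation*}
G(u)=\left(\frac N{4\pi^2}\right)^u\frac{\Gamma(k+u+v)\Gamma(k+u-v)}{\Gamma(k+v)\Gamma(k-v)}.
\end{equation*}
The sign of the functional equation occurs twice in \eqref{def:moment}. Hence $G(u)M_2(l,u,v)$ is an even entire function of $u$, bounded in vertical strips.

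Petersson's formula and Rouymi's computation of the contribution of old forms combine to give the following identity.

\begin{thm}[proposition 14.5 of \cite{IK} and remark 4 of \cite{R}]\label{thm:trace}
If $p\nmid ln$, then
\begin{multline*}
\sum_{f\in H^*_{2k}(N)}^h\lambda_f(l)\lambda_f(n)=\phi_\nu(N)\id_{l=n}+\\
+2\pi(-1)^k\sum_{c\geq1}\frac{w(c)}cKl(l,n;c)J_{2k-1}\left(\frac{4\pi\sqrt{ln}}c\right),
\end{multline*}
where $w(c)=\id_{N|c}-\alpha\id_{(N/p)|c}$.
\end{thm}

Only multiples $c$ of $p$ occur, and from now on $c$ denotes such a multiple. Since $\alpha\leq2/p$,
\begin{equation}\label{eq:w}
\sum_c|w(c)|c^{-1-\delta}\ll N^{-1}.
\end{equation}

\section{Integrals involving the Gamma function}\label{sec:gamma}

Let $s=\sigma+iy$, where $\sigma=-\delta$ or $\delta\leq\sigma\leq1+\delta$. By Stirling's formula,
\begin{equation*}
\Gamma(s+v)\Gamma(s-v)\ll\bigl((1+|y+t|)(1+|y-t|)\bigr)^{\sigma-1/2}e^{-\pi\max(|y|,|t|)}.
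\end{equation*}
The exponential compensates for both $\cos\pi s$ and $\cos\pi v$. The ratios $(1+|y\pm t|)/(1+|y|)$ lie between $1/T$ and $T$. Therefore
\begin{equation}\label{eq:Gpm}
\Gamma_\pm(s)\ll T^{1+2\delta}(1+|y|)^{2\sigma-1}.
\end{equation}
Also $|g_k(x+iy)|=|\Gamma(k+iy-x)/\Gamma(k+iy+x)|$. So for $0\leq x\leq2-\delta$ and $|x-1|\geq\delta$, Stirling's formula gives, uniformly in $k$,
\begin{equation}\label{eq:g}
g_k(x+iy)\ll|k+iy|^{-2x}\ll(1+|y|)^{-2x}.
\end{equation}

\begin{lem}\label{lem:int1}
Let $u\in\mathcal S$, $\delta\leq\sigma\leq1+\delta$ and $|\sigma+\eta-1|\geq\delta$. Then
\begin{equation*}
\int_{(\sigma)}|g_k(s+u)\Gamma_\pm(s)|\,|ds|\ll(1+|u|)^4\,T^{1+2\delta}.
\end{equation*}
\end{lem}
\begin{proof}
By \eqref{eq:Gpm} and \eqref{eq:g} the integrand is
\begin{equation*}
\ll(1+|u|)^4\,T^{1+2\delta}(1+|y|)^{-1-2\eta}.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:int2}
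If $\eta=7\delta$, then
\begin{equation*}
\int_{(k-8\delta)}|g_k(s+u)\Gamma_\pm(s)|\,|ds|\ll e^{4|u|}\,T^{1+2\delta}\left(\frac{2T^2}9\right)^{k-1}.
\end{equation*}
\end{lem}
\begin{proof}
Write $s=s_1+k-1$ and $z=s_1+u=1-\delta+ir$. The recurrence for the Gamma function gives
\begin{equation*}
|g_k(s+u)\Gamma_\pm(s)|=|g_1(z)\Gamma_\pm(s_1)|\prod_{j=1}^{k-1}\frac{|(s_1+j-1)^2+t^2|}{|z+2j-1||z+2j|}.
\end{equation*}
The $j$th numerator is at most $j^2+t^2+2r^2+2|u|^2$. By Cauchy's inequality the $j$th denominator is at least
\begin{equation*}
(2j-\delta)(2j+1-\delta)+r^2\geq4j^2+1+r^2.
\end{equation*}
Since $2T^2/9\geq2+2t^2/9$, the $j$th factor is at most $(2T^2/9)(1+|u|^2/j^2)$. Now use $\prod_{j\geq1}(1+|u|^2/j^2)\leq e^{\pi|u|}$, and apply lemma \ref{lem:int1} with $k=1$ and $\sigma=1-8\delta$.
\end{proof}

Only one integral has to be evaluated exactly.

\begin{lem}\label{lem:B}
For $u\in\mathcal S$
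\begin{multline*}
B(u):=\frac1{2\pi i}\int_{(\delta)}g_k(s+u)\Gamma_+(s)ds=\\
=(-1)^k\cos(\pi u)\Gamma(2u)\frac{\Gamma(k-u+v)\Gamma(k-u-v)}{\Gamma(k+u+v)\Gamma(k+u-v)}.
\end{multline*}
\end{lem}
\begin{proof}
By the reflection formula the integrand equals
\begin{equation*}
\frac{\pi\cos\pi s}{\sin\pi(k-u-s)}\cdot\frac{\Gamma(s+v)\Gamma(s-v)}{\Gamma(s+u+k)\Gamma(s+u+1-k)}.
\end{equation*}
This is $O(|s|^{-1-2\eta})$ for $\Re s\geq\delta$, away from the points $s=k-u+j$, $j\in\Z$. Closing the contour to the right, we find
\begin{equation*}
B(u)=(-1)^k\cos(\pi u)\sum_{j\geq0}\frac{\Gamma(k-u+v+j)\Gamma(k-u-v+j)}{j!\,\Gamma(2k+j)}.
\end{equation*}
It remains to apply Gauss's formula \cite[15.4.20]{HMF}, valid for $\Re(d-a-b)>0$:
\begin{equation*}
\sum_{j\geq0}\frac{\Gamma(a+j)\Gamma(b+j)}{j!\,\Gamma(d+j)}=\frac{\Gamma(a)\Gamma(b)\Gamma(d-a-b)}{\Gamma(d-a)\Gamma(d-b)}.\qedhere
\end{equation*}
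\end{proof}

\section{Dirichlet series of Kloosterman sums}\label{sec:series}

For $\Re s<0$ consider
\begin{equation}\label{def:F}
F_c(s)=\pi\left(\frac{2\pi}c\right)^{2s-1}\sum_{\substack{n\geq1\\ p\nmid n}}\tau_v(n)Kl(l,n;c)n^{s-1}.
\end{equation}
For integers $n\neq0$ define
\begin{align*}
b_c(n)&=\tau_v(n)r_c(l-n)+\id_{p^2\nmid c}\left(\tau_v(p)\tau_v(n/p)-\frac{\tau_v(n)}p\right)r_{c/p}(l-n),\\
\intertext{and put}
a_c(s)&=r_c(l)+\id_{p^2\nmid c}\left(\frac{\tau_v(p)}{p^{s}}-\frac1p\right)r_{c/p}(l),\\
Z_c(s)&=\pi(2\pi)^{2s-1}a_c(s)\zeta(1-s+v)\zeta(1-s-v).
\end{align*}
By \eqref{eq:ram}, $Z_c=0$ when $p^2\mid c$.

\begin{lem}\label{lem:F}
The function $F_c-Z_c$ extends to an entire function of polynomial growth in vertical strips. For $\Re s>1$
\begin{equation}\label{eq:dual}
F_c(s)=\sum_{n\neq0}\frac{b_c(n)}{|n|^s}\Gamma_{\sgn n}(s).
\end{equation}
\end{lem}
\begin{proof}
For any modulus $q$ and any integer $m$ let
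\begin{equation*}
F(s;m,q)=\pi\left(\frac{2\pi}q\right)^{2s-1}\sum_{n\geq1}\tau_v(n)Kl(m,n;q)n^{s-1}.
\end{equation*}
Open the Kloosterman sum and apply lemma \ref{lem:est}. This shows that
\begin{equation*}
F(s;m,q)-\pi(2\pi)^{2s-1}r_q(m)\zeta(1-s+v)\zeta(1-s-v)
\end{equation*}
is entire and of polynomial growth in vertical strips, and that for $\Re s>1$
\begin{equation*}
F(s;m,q)=\sum_{n\neq0}\frac{\tau_v(n)r_q(m-n)}{|n|^s}\Gamma_{\sgn n}(s).
\end{equation*}
If $p^2\mid c$, then $F_c(s)=F(s;l,c)$ by lemma \ref{lem:kl}, and we are done.

Let $c=pq$ with $p\nmid q$. Removing the Euler factor at $p$ from $\zeta(s+v)\zeta(s-v)$ gives
\begin{equation}\label{eq:euler}
\id_{p\nmid n}\tau_v(n)=\tau_v(n)-\tau_v(p)\tau_v(n/p)+\tau_v(n/p^2).
\end{equation}
Together with lemma \ref{lem:kl} this yields
\begin{equation*}
F_c(s)=F(s;l,c)+\frac{\tau_v(p)}{p^s}F(s;l\overline p,q)-\frac1pF(s;l,q).
\end{equation*}
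Both assertions follow, because $r_q(l\overline p-n)=r_q(l-pn)$ for all $n\in\Z$.
\end{proof}

\begin{lem}\label{lem:b}
One has
\begin{equation*}
\sum_{n\neq0,l}\frac{|b_c(n)|}{(|n|+l)^{1+\delta}}\ll c^\delta.
\end{equation*}
\end{lem}
\begin{proof}
Put $h=l-n$. Then $|h|\leq|n|+l$, and $|b_c(n)|\leq4\tau(n)(c,h)$ by \eqref{eq:ram}. Since $\tau(n)\ll|n|^{\delta/2}$, the sum is
\begin{equation*}
\ll\sum_{h\geq1}\frac{(c,h)}{h^{1+\delta/2}}\leq\sum_{d|c}\sum_{m\geq1}\frac d{(dm)^{1+\delta/2}}\ll\tau(c)\ll c^\delta.\qedhere
\end{equation*}
\end{proof}

The term $n=l$, omitted here, will produce half of the main term.

\begin{lem}\label{lem:diag}
For $\eta>1/2$
\begin{equation*}
\zeta_p(1+2u)\sum_c\frac{w(c)b_c(l)}{c^{1+2u}}=\phi_\nu(N)\tau_v(l)\frac{\zeta(2u)}{N^{2u}}(1-p^{2u-1}).
\end{equation*}
\end{lem}
\begin{proof}
We have $b_c(l)=\tau_v(l)\bigl(\phi(c)-\id_{p^2\nmid c}\,\phi(c/p)/p\bigr)$. Put $x=p^{2u}$. Euler products give, for $j\geq1$,
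\begin{equation*}
\sum_{p^j|c}\frac{\phi(c)}{c^{1+2u}}=\frac{(1-p^{-1})\zeta(2u)}{x^j\zeta_p(1+2u)},\qquad
\sum_{p\nmid q}\frac{\phi(q)}{q^{1+2u}}=\frac{(1-x^{-1})\zeta(2u)}{\zeta_p(1+2u)}.
\end{equation*}
Moduli with $p^2\nmid c$ occur only for $\nu=2$, and then $w(c)=-\alpha$. So the left-hand side in the lemma is $\tau_v(l)\zeta(2u)N^{-2u}$ times
\begin{equation*}
(1-p^{-1})(1-\alpha x)+\id_{\nu=2}\,\alpha p^{-2}(x-1).
\end{equation*}
For every $\nu\geq2$ one has $\id_{\nu=2}\,\alpha p^{-2}=\alpha-p^{-1}$. The last expression therefore equals $(1-\alpha)(1-x/p)$.
\end{proof}

We continue the tail of the series \eqref{eq:dual} by setting
\begin{equation}\label{def:R}
R_c(s)=F_c(s)-\sum_{1\leq|n|\leq l}\frac{b_c(n)}{|n|^s}\Gamma_{\sgn n}(s).
\end{equation}
For $\Re s>-1$ this function is holomorphic, apart from at most simple poles at $s=\pm v$, and it has polynomial growth in vertical strips. The next lemma is the only additional step required in weight $2$.

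\begin{lem}\label{lem:conv}
For $u\in\mathcal S$
\begin{equation*}
R_c(1-u)\ll(1+|u|)^2\,T^{1+2\delta}\,l^{2\eta+2\delta}\,c^{2\eta-\delta}.
\end{equation*}
\end{lem}
\begin{proof}
On the line $\Re s=-\delta$ we estimate \eqref{def:F} by \eqref{eq:weil}. We estimate the finite sum in \eqref{def:R} by \eqref{eq:Gpm} and $|b_c(n)|\leq4\tau(n)c$. This gives
\begin{equation*}
R_c(s)\ll T^{1+2\delta}l^2c^{3/2+3\delta}.
\end{equation*}
On the line $\Re s=1+\delta$, formulas \eqref{eq:dual}, \eqref{eq:Gpm} and lemma \ref{lem:b} give
\begin{equation*}
R_c(s)\ll T^{1+2\delta}|s+1|^2c^\delta.
\end{equation*}
The function
\begin{equation*}
\frac{(s+v)(s-v)}{(s+1+v)(s+1-v)}\cdot\frac{(l^2c^{3/2})^{s-1}}{(s+1)^2}R_c(s)
\end{equation*}
is holomorphic in the closed strip between these lines, and its first factor has modulus at most $1$ there. It is $\ll T^{1+2\delta}l^{2\delta}c^{5\delta/2}$ on both lines, and hence in the whole strip by the Phragm\'en--Lindel\"of principle. At $s=1-u$ we have $\Re s\geq1/10$, so the first factor has modulus at least $11^{-2}$. Thus
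\begin{equation*}
R_c(1-u)\ll(1+|u|)^2\,T^{1+2\delta}\,l^{2\eta+2\delta}\,c^{(3\eta+5\delta)/2}.
\end{equation*}
Finally, $(3\eta+5\delta)/2\leq2\eta-\delta$ because $\eta\geq7\delta$.
\end{proof}

\section{The second moment}\label{sec:moment}

Define
\begin{gather*}
P(u)=\phi_\nu(N)\frac{\tau_v(l)}{l^{1/2+u}}\zeta_p(1+2u),\\
\E(u)=G(u)M_2(l,u,v)-G(u)P(u)-G(-u)P(-u).
\end{gather*}

\begin{lem}\label{lem:even}
The function $\E(u)$ is even, holomorphic and bounded in the strip $|\Re u|\leq9/10$. Furthermore,
\begin{equation*}
\E(0)=M_2(l,0,v)-MT(l).
\end{equation*}
\end{lem}
\begin{proof}
The term $G(u)M_2(l,u,v)$ was discussed in section \ref{sec:forms}. The function $A(u)=2uG(u)P(u)$ is holomorphic in the strip, and it is bounded there by Stirling's formula. Hence
\begin{equation*}
G(u)P(u)+G(-u)P(-u)=\frac{A(u)-A(-u)}{2u}
\end{equation*}
is even, holomorphic and bounded, with value $A'(0)$ at the origin. Since $2u\zeta(1+2u)=1+2\gamma u+\cdots$, differentiation gives $A'(0)=MT(l)$.
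\end{proof}

Let $\mathcal C$ be the positively oriented boundary of the union of the two discs $|s\pm v|<\delta$. For $u\in\mathcal S$ put $E_c(u)=\sum_{j=1}^4E_{c,j}(u)$, where
\begin{align*}
E_{c,1}(u)&=-\frac1{2\pi i}\int_{\mathcal C}g_k(s+u)l^sZ_c(s)ds,\\
E_{c,2}(u)&=\sum_{\substack{1\leq|n|\leq l\\ n\neq l}}\frac{b_c(n)}{2\pi i}\int_{(\delta)}g_k(s+u)\Gamma_{\sgn n}(s)\left(\frac l{|n|}\right)^sds,\\
E_{c,3}(u)&=\sum_{|n|>l}\frac{b_c(n)}{2\pi i}\int_{(1+\delta)}g_k(s+u)\Gamma_{\sgn n}(s)\left(\frac l{|n|}\right)^sds,\\
E_{c,4}(u)&=\id_{k=1}\,l^{1-u}R_c(1-u).
\end{align*}
As $u$ ranges over $\mathcal S$, no pole of $g_k(s+u)$ meets these contours. The sums and integrals converge locally uniformly by \eqref{eq:Gpm}, \eqref{eq:g} and lemma \ref{lem:b}. So $E_c(u)$ is continuous on $\mathcal S$ and holomorphic in its interior.

\begin{thm}\label{thm:exact}
Let $K(u)=2(-1)^k(2\pi)^{2u}l^{u-1/2}\zeta_p(1+2u)$. For $4/5<\eta<9/10$
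\begin{equation}\label{eq:exact}
\E(u)=G(u)K(u)\sum_c\frac{w(c)}{c^{1+2u}}E_c(u).
\end{equation}
\end{thm}
\begin{proof}
Insert \eqref{eq:hecke} into \eqref{def:moment} and apply theorem \ref{thm:trace}. Then use \eqref{eq:MB} with $z=s+u$ and $\Re s=-\delta$. Here $3/4<\Re z<1$, so by \eqref{eq:weil} and \eqref{eq:g} the sums over $n$ and $c$ and the integral converge absolutely together. We obtain
\begin{equation}\label{eq:start}
M_2(l,u,v)=P(u)+K(u)\sum_c\frac{w(c)}{c^{1+2u}}I_c(u),
\end{equation}
where
\begin{equation*}
I_c(u)=\frac1{2\pi i}\int_{(-\delta)}g_k(s+u)l^sF_c(s)ds.
\end{equation*}

We check that contours may be moved within the strip $-\delta\leq\Re s\leq1+\delta$. Let $|\Im s|$ be large. By Stirling's formula, $g_k(s+u)\Gamma_\pm(s)=O(|s|^{-1-2\eta})$ throughout the strip. The function $g_k(s+u)F_c(s)$ is $O(|s|^{-3/2})$ on the left edge by \eqref{def:F}, and on the right edge by \eqref{eq:dual}. By the Phragm\'en--Lindel\"of principle this bound holds in between. It then holds for $g_k(s+u)R_c(s)$ as well.

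Move the line in $I_c(u)$ to $\Re s=\delta$. By lemma \ref{lem:F}, the poles at $s=\pm v$ contribute $E_{c,1}(u)$. On the new line split $F_c$ according to \eqref{def:R}. The term $n=l$ gives $b_c(l)B(u)$, and the other terms with $|n|\leq l$ give $E_{c,2}(u)$.

In the remaining integral, which contains $R_c$, move the line on to $\Re s=1+\delta$. There it equals $E_{c,3}(u)$ by \eqref{eq:dual}. No pole is crossed if $k\geq2$. If $k=1$, we cross only the pole of $g_1(s+u)$ at $s=1-u$, which contributes $E_{c,4}(u)$. Thus
\begin{equation*}
I_c(u)=b_c(l)B(u)+E_c(u).
\end{equation*}

Lemmas \ref{lem:B} and \ref{lem:diag} and the functional equation
\begin{equation*}
2\cos(\pi u)\Gamma(2u)\zeta(2u)=(2\pi)^{2u}\zeta(1-2u)
\end{equation*}
show that
\begin{multline*}
K(u)B(u)\sum_c\frac{w(c)b_c(l)}{c^{1+2u}}=\\
=\left(\frac{4\pi^2}N\right)^{2u}\frac{\Gamma(k-u+v)\Gamma(k-u-v)}{\Gamma(k+u+v)\Gamma(k+u-v)}P(-u)=\frac{G(-u)}{G(u)}P(-u).
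\end{multline*}
Substituting this into \eqref{eq:start} and multiplying by $G(u)$ gives \eqref{eq:exact}.
\end{proof}

\section{Error terms}\label{sec:error}

\begin{lem}\label{lem:E}
For $u\in\mathcal S$
\begin{equation*}
E_c(u)\ll(1+|u|)^4(lT)^{1+2\eta}c^{2\eta-\delta}.
\end{equation*}
\end{lem}
\begin{proof}
The contour $\mathcal C$ has length at most $4\pi\delta$. On it $|\Re s|\leq\delta$ and $\delta\leq|s\pm v|\leq2T$, so the elementary bound $\zeta(1-s\pm v)\ll T^{1/2}$ holds. Also $g_k(s+u)\ll1$ by \eqref{eq:g}, and $a_c(s)\ll lp^\delta\leq lc^\delta$ by \eqref{eq:ram}. Hence
\begin{equation*}
E_{c,1}(u)\ll l^{1+\delta}Tc^\delta.
\end{equation*}
By lemma \ref{lem:b},
\begin{equation}\label{eq:sums}
\sum_{\substack{1\leq|n|\leq l\\ n\neq l}}|b_c(n)|\left(\frac l{|n|}\right)^\delta+
\sum_{|n|>l}|b_c(n)|\left(\frac l{|n|}\right)^{1+\delta}\ll l^{1+2\delta}c^\delta.
\end{equation}
Lemma \ref{lem:int1}, with $\sigma=\delta$ and $\sigma=1+\delta$, therefore gives
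\begin{equation*}
|E_{c,2}(u)|+|E_{c,3}(u)|\ll(1+|u|)^4(lT)^{1+2\delta}c^\delta.
\end{equation*}
By lemma \ref{lem:conv},
\begin{equation*}
E_{c,4}(u)\ll(1+|u|)^2\,T^{1+2\delta}l^{1+\eta+2\delta}c^{2\eta-\delta}.
\end{equation*}
Each of these bounds suffices, since $\eta\geq7\delta$.
\end{proof}

It follows from lemma \ref{lem:E} and \eqref{eq:w} that the series in \eqref{eq:exact} converges locally uniformly on $\mathcal S$. By analytic continuation and continuity, \eqref{eq:exact} holds on all of $\mathcal S$, in particular on the line $\eta=7\delta$.

\begin{lem}\label{lem:EY}
If $\eta=7\delta$ and $w(c)\neq0$, then
\begin{equation*}
E_c(u)\ll e^{4|u|}(NlT)^{14\delta}\,lT\,Y^{k-1}c^{13\delta}.
\end{equation*}
\end{lem}
\begin{proof}
By lemma \ref{lem:E} we may assume that $k\geq2$ and $l<N_0/(1+T^2)$. Then $N_0>10l$, so $\nu\geq3$ and $p^2\mid c$. Thus $E_{c,1}=E_{c,4}=0$.

Since $pN_0\mid c$, formula \eqref{eq:ram} shows that $b_c(n)=\tau_v(n)r_c(l-n)$ vanishes unless $n\equiv l\pmod{N_0}$. Every non-zero term with $n\neq l$ therefore has $|n|\geq N_0-l>l$. In particular $E_{c,2}=0$.

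In $E_{c,3}$ move each integral to $\Re s=k-8\delta$, which crosses no pole. For the relevant $n$,
\begin{equation*}
\left(\frac l{|n|}\right)^{k-8\delta}\leq\left(\frac l{|n|}\right)^{1+\delta}\left(\frac l{N_0-l}\right)^{k-1}N^{9\delta}.
\end{equation*}
Lemma \ref{lem:int2} and \eqref{eq:sums} now give
\begin{equation*}
E_{c,3}(u)\ll e^{4|u|}N^{9\delta}(lT)^{1+2\delta}Y^{k-1}c^\delta.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of theorem \ref{thm:strong}}
Let $\eta=7\delta$. Then $K(u)\ll l^{7\delta-1/2}$. Since $\psi(z)=\log|z|+O(1)$ for $\Re z\geq1$, we have, with absolute implied constants,
\begin{equation*}
\log\left|\frac{\Gamma(k\pm v+u)}{\Gamma(k\pm v)}\right|=\Re\int_0^1u\,\psi(k\pm v+\theta u)d\theta\leq\eta\log(kT)+O(1+|u|).
\end{equation*}
So $G(u)\ll(Nk^2T^2)^{7\delta}e^{C|u|}$ for an absolute constant $C$. Combining \eqref{eq:exact}, lemma \ref{lem:EY} and \eqref{eq:w}, we obtain on the line $\Re u=7\delta$
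\begin{equation}\label{eq:line}
e^{u^2}\E(u)\ll(NklT)^{28\delta}\,\frac{l^{1/2}T}N\,Y^{k-1}.
\end{equation}
By lemma \ref{lem:even} the left-hand side is even, so \eqref{eq:line} also holds on the line $\Re u=-7\delta$. Between the two lines $e^{u^2}\E(u)$ is holomorphic and tends to zero as $|u|\to\infty$. The maximum principle gives \eqref{eq:line} at $u=0$, where the left-hand side equals $M_2(l,0,v)-MT(l)$. It remains to take $\delta\leq\epsilon/28$. \qed

\subsection{Proof of theorem \ref{thm:main}}
The case $p\mid l$ was settled in section \ref{sec:forms}. Let $p\nmid l$ and write $\E=M_2(l,0,it)-MT(l)$. We apply theorem \ref{thm:strong} with an exponent $\epsilon'$ that is sufficiently small in terms of $\epsilon$. Note that $N\leq N_0^3$ when $\nu\geq3$.

\begin{enumerate}
\item Suppose that $l<N_0/(1+T^2)$. Then $\nu\geq3$ and $NlT\leq N_0^4$. Since $k^{\epsilon'}(8/9)^k\ll1$,
\begin{equation*}
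\E\ll N_0^\epsilon\,\frac{l^{1/2}T}{p^2(N_0-l)}\left(\frac{lT^2}{4(N_0-l)}\right)^{k-1}=\frac4{p^2}V_{N/p^2}(l).
\end{equation*}

\item Suppose that $l\geq N_0/(1+T^2)$ and $N\leq(lT)^{\max(9,4/\epsilon)}$. Then
\begin{equation*}
\E\ll(klT)^\epsilon\,\frac{l^{1/2}T}N\leq\frac1{p^2}V_{N/p^2}(l).
\end{equation*}

\item Suppose that $l\geq N_0/(1+T^2)$ and $N>(lT)^{\max(9,4/\epsilon)}$. If $\nu\geq3$, we would have $N\leq N_0^3\leq(lT)^9$. Hence $N=p^2$, and $lT<p^{\epsilon/2}$. Therefore
\begin{equation*}
\E\ll(p^2klT)^{\epsilon'}\frac{p^{\epsilon/2}}{p^2\sqrt l}\leq\frac{(lTkp)^\epsilon}{p^2\sqrt l}.
\end{equation*}
\end{enumerate}
These cases cover all possibilities. \qed

\end{document}
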